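# An exact marker for the Anderson transition from the one-body density matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disorder-averaged squared one-body density matrix has been proposed, on numerical grounds, as a ground-state probe of the Anderson transition. We prove that it is an exact one. For the Anderson model in dimension $d\le3$, at any disorder strength and any single Fermi energy, there are only two possibilities. Either the Fermi level is exponentially localized, or the $d$th spatial moment of the averaged squared density matrix, cut off at distance $R$, exceeds $c\ln R$. Any decay faster than $|x|^{-2d}$ is therefore exponential. In two dimensions, a finite ground-state localization length is equivalent to exponential localization. In three dimensions the third moment plays this role. Box-distributed disorder and uniform magnetic fields are included.

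---

Kohn proposed that an insulator can be recognized from its ground state alone [1]. The modern form of this idea uses a localization length $\lambda$, which for independent electrons is a second moment of the squared density matrix [2,3]. Olsen, Resta and Souza applied it to the three-dimensional Anderson model [4]. They found $\lambda$ itself hard to extrapolate, and located the transition by fitting the averaged squared density matrix to either a power law or an exponential. This leaves open whether other decay laws occur, and whether fast decay really implies localization. Moreover, recent measurements and scaling arguments indicate that in three dimensions $\lambda$ stays bounded as the transition is approached from the insulating side [5].

One direction is known rigorously: localization in the fractional-moment sense [6] implies exponential decay of the density matrix [7]. In two dimensions, finiteness of $\lambda$ already suffices to quantize the Hall conductance [8]. The strongest converse we know of is due to Germinet and Klein [9] and rests on their transport criterion [10]. It requires stretched-exponential decay, or a sufficiently high power law. It also takes a supremum over an interval of Fermi energies *inside* the disorder average, so it involves a continuum of different ground states.

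Here we prove a converse that uses a single Fermi energy and needs only decay faster than $|x|^{-2d}$.

Consider $H=H_0+V$ on $\ell^2(\mathbb Z^d)$. The operator $H_0$ is nearest-neighbor hopping of modulus one, possibly in a uniform magnetic field. The site energies $V_x$ are independent, with a common density $f$ of bounded support. We assume that, apart from finitely many jumps, $\sqrt f$ is absolutely continuous with square-integrable derivative. This includes the box distribution of Ref. [4], at every disorder strength.

Write $\langle\cdot\rangle$ for the disorder average, $|x|=\max_i|x_i|$, and $\rho_E=1(H\le E)$. Define

$$\Gamma_E(x)=\langle|\rho_E(0,x)|^2\rangle,\qquad M_E(R)=\sum_x\min(|x|,R)^d\,\Gamma_E(x).\tag{1}$$

At electron density $n_e>0$, the direction-averaged localization length is given by $\lambda^2=(2dn_e)^{-1}\sum_x\|x\|_2^2\,\Gamma_E(x)$.

We call $E$ *localized* if $G(z)=(H-z)^{-1}$ satisfies

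$$\langle|G(0,x;z)|^s\rangle\le Ce^{-\mu|x|}\tag{2}$$

for some $s\in(0,1)$ and $C,\mu>0$, and all nonreal $z$ in a neighborhood of $E$. This condition implies pure point spectrum and exponential dynamical localization near $E$, as well as exponential decay of $\Gamma_E$ [6,7,11].

**Theorem 1.** *Let $d\le3$. There are constants $c>0$ and $R_0$, independent of the energy and the magnetic field, such that for every $E$ exactly one of the following holds.*

*(i) $E$ is localized, and $\Gamma_E$ decays exponentially.*

*(ii) $M_E(R)\ge c\ln R$ for all $R\ge R_0$.*

*The constant $c$ depends only on $d$ and the diameter of the support of $f$. If $f$ has no jumps, it depends only on $d$.*

In particular,

$$E\text{ is localized}\iff\sum_x|x|^d\,\Gamma_E(x)<\infty.\tag{3}$$

Case (ii) occurs in two dimensions between Hall plateaus [7,8]. In three dimensions it occurs for weak box disorder, by the recently announced existence of absolutely continuous spectrum [12]. Our proof uses neither fact.

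For $d=2$, Eq. (3) says that $\lambda$ is finite precisely at localized energies. The hypothesis used for Hall quantization in Ref. [8] is thus equivalent to the fractional-moment condition.

For $d=3$, the theorem applies to the half-filled model of Ref. [4] and shows that the third moment is an exact marker. If $\Gamma_E(x)=o(|x|^{-6})$, then $M_E(R)=o(\ln R)$, so the decay is exponential. Stretched exponentials and power laws $|x|^{-\beta}$ with $\beta>6$ cannot occur as asymptotic laws.

The marker also diverges as a nonlocalized energy $E_c$ is approached. The Wegner bound [13] gives

$$\sum_x\langle|\rho_E(0,x)-\rho_{E_c}(0,x)|^2\rangle\le\|f\|_\infty|E-E_c|.$$

By the triangle inequality, $M_E(R)^{1/2}\ge M_{E_c}(R)^{1/2}-\|f\|_\infty^{1/2}$ at $R=|E-E_c|^{-1/d}$. For $E$ close to $E_c$ it follows that

$$\sum_x|x|^d\,\Gamma_E(x)\ge\frac{c}{2d}\ln\frac1{|E-E_c|}.\tag{4}$$

We expect the power $2d$ to be optimal. The combination $|x|^{2d}\Gamma_E(x)$ is dimensionless, and one-parameter scaling suggests that it tends to a constant at a critical point (compare the scaling forms in Ref. [14]). This expectation is heuristic and is not part of what we prove.

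A weaker statement holds in all dimensions.

**Theorem 2.** *For any $d$ and any bounded density $f$ of bounded support, Eq. (3) holds for Lebesgue-almost every $E$.*

The proofs are given in the Supplementary Material. We add an absorption $\eta$ and follow the decay length $L(\eta)$ of damped waves as $\eta$ is lowered by a fixed large factor. Each step uses a quadratic recursion of the kind familiar from multiscale analysis [15], but with constants independent of the scale.

Short range of $\rho_E$ enters twice. First, it makes $\mathrm{sgn}(H-E)$ nearly local. Positivity of $|H-E|$ and Chebyshev approximation, used as in Ref. [16], then limit the growth of $L(\eta)$ to $\eta^{-3/5}$. Second, for $d\le3$ this gives $\eta^2L^d\ll1$. In that regime the potential in a box can be shifted by $\eta$ with little change in its distribution, as observed in Ref. [17]. The single ground state then carries information about nearby energies, which we extract using the logarithm of a dissipative operator (compare Ref. [18]). As a result $L(\eta)$ grows only as a small power of $1/\eta$. Such slow growth implies localization, as in Refs. [10,11].

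In conclusion, the ground-state density matrix at one Fermi energy decides whether that energy is localized, for $d\le3$. The result concerns independent electrons in infinite volume, and its constants are too poor for numerical use. We have not proved the statement at every energy for $d\ge4$.

## Supplementary Material

*Damped waves.* Absorb $E$ into $V$, so that $E=0$. Energies outside the spectrum are localized by the Combes–Thomas estimate. We may therefore assume $|V_x|\le2d+\operatorname{diam}\operatorname{supp}f$. Constants $C$ depend only on $d$, and constants $C_f$ may also depend on $f$.

Let $\Lambda_r=\{|x|\le r\}$, and let $A^r$ be the set of sites within distance $r$ of $A$. Put

$$\|\psi\|_A=\|1_A\psi\|,\qquad[O]_{A,B}=\|1_AO1_{B^c}\|,\qquad K_\eta=\eta(\eta+iH)^{-1},\qquad S=\operatorname{sgn}H.$$

Almost surely zero is not an eigenvalue [13], so $S=1-2\rho_0$. For finite sets $A\subset B$ define

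$$\theta_\eta(A,B)=\sup\{\|\psi\|_A:\ \|\psi\|\le1,\ (\eta\pm iH)\psi=0\text{ on }B\},$$

with either sign allowed. We write proofs for the upper sign; the other follows from $H\to-H$. Three properties are immediate.

- $\theta_\eta(A,B)\le1$, and it depends only on the potential in $B$.
- A solution on $B$ satisfies $\|\psi\|_A\le\theta_\eta(A,B)\|\psi\|_{B^1}$.
- $[K_\eta]_{A,B}$ and $[K_\eta^*]_{A,B}$ are at most $\theta_\eta(A,B)$.

Set $b_\eta(r)=\langle\theta_\eta(\Lambda_r,\Lambda_{2r})\rangle$ and $\gamma(r)=\langle[S]_{\Lambda_r,\Lambda_{2r}}\rangle$. A set $A\subset\Lambda_{mr}$ with $m\ge1$ can be covered by $Cm^d$ translates of $\Lambda_r$ centered in $A$. By translation invariance up to gauge,

$$\langle\theta_\eta(A,A^{2r})\rangle\le Cm^db_\eta(r),\qquad\langle[S]_{A,A^{2r}}\rangle\le Cm^d\gamma(r).\tag{S1}$$

Bounding the operator norm by the Hilbert–Schmidt norm gives

$$\gamma(r)^2\le Cr^d\sum_{|x|>r}\Gamma_0(x).\tag{S2}$$

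Let $k$ be a power of ten, and put

$$\nu=200d,\qquad T=k^\nu,\qquad q=T^{-2d-4}.$$

We take $k$ large, depending only on $d$ and on the constant $C_0$ in Eq. (S11) below. Note that $\ln(1/q)\le C\ln k$.

Call a pair $(\eta,L)$, with $L$ a power of ten, *admissible* if

$$b_t(10^jL)\le q^{j+2}\qquad\text{for all }t\ge\eta\text{ and all integers }j\ge0.$$

For $t\ge4d$, a solution on $A$ obeys $\|\psi\|_A\le(2d/t)\|\psi\|_{A^1}$. Hence $b_t(r)\le2^{-r}$, and $(4d,L_0)$ is admissible for some $L_0$ depending only on $q$.

In Lemmas 1–4, $(\eta,L)$ is admissible and $\eta'=\eta/p$ with $1\le p\le T$. Suppose that $\|\psi\|\le1$ and $(\eta'+iH)\psi=0$ on a set $B$. Then

$$u=\psi-(1-1/p)K_\eta\psi=(\eta'+iH)(\eta+iH)^{-1}\psi\tag{S3}$$

has norm at most one and solves $(\eta+iH)u=0$ on $B$. For $A\subset A'\subset B$ this gives

$$\|\psi\|_A\le(1-1/p)\|\psi\|_{A'}+2\theta_\eta(A,A').\tag{S4}$$

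**Lemma 1.** *Let $L'\ge100L$ be a power of ten. If $b_{\eta'}(L')\le q^2$ for all $\eta'\in[\eta/T,\eta]$, then $(\eta/T,L')$ is admissible.*

*Proof.* Since $\|\psi\|_{A'}\le\|\psi\|_A+\|\psi\|_{A'\setminus A}$, Eq. (S4) implies

$$\|\psi\|_A\le T\|\psi\|_{A'\setminus A}+2T\theta_\eta(A,A').$$

Take $B=\Lambda_{20r}$, $Z_0=\Lambda_{12r}\setminus\Lambda_{10r}$ and $Z_1=\Lambda_{18r}\setminus\Lambda_{16r}$. Then

$$\|\psi\|_{\Lambda_{10r}}\le T\theta_{\eta'}(Z_0,Z_0^{2r})\|\psi\|_{\Lambda_{16r}}+2T\theta_\eta(\Lambda_{10r},\Lambda_{12r}),$$

$$\|\psi\|_{\Lambda_{16r}}\le T\theta_{\eta'}(Z_1,Z_1^{2r})+2T\theta_\eta(\Lambda_{16r},\Lambda_{18r}).$$

The sets $Z_0^{2r}$ and $Z_1^{2r}$ are disjoint, so the two factors $\theta_{\eta'}$ are independent. With Eq. (S1) we obtain

$$b_{\eta'}(10r)\le CT^2\,[\,b_{\eta'}(r)^2+b_\eta(r)\,].$$

At $r=10^jL'$ we have $b_\eta(r)\le q^{j+4}$. If $b_{\eta'}(r)\le q^{j+2}$, then $b_{\eta'}(10r)\le2CT^2q^{j+4}\le q^{j+3}$. Induction on $j$ completes the proof. ∎

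*Three ways to lower the absorption.* For a target scale $L'$ put $r=10L$, $n=L'/r$ and $A_j=\Lambda_{2jr}$. Thus $A_{n/2}=\Lambda_{L'}$ and $A_n=\Lambda_{2L'}$. From now on $\psi$ is a solution on $A_n$. By Lemma 1, it suffices to bound $\|\psi\|_{A_{n/2}}$ by a random variable that does not depend on $\psi$ and has mean at most $q^2$.

Define

$$\Theta_t=\sum_{j<n}\theta_t(A_j,A_{j+1}),\qquad\mathcal L_m(O)=\max_{j+m\le n}\max\big([O]_{A_j,A_{j+m}},\,[O^*]_{A_j,A_{j+m}}\big).$$

The seminorm $\mathcal L_m$ is at most $\|O\|$, decreases with $m$, and vanishes on diagonal operators. It obeys the product rule

$$\mathcal L_{m+m'}(OO')\le\mathcal L_m(O)\|O'\|+\|O\|\mathcal L_{m'}(O').$$

By Eq. (S1),

$$\langle\Theta_t\rangle\le Cn^{d+1}q^3\quad(t\ge\eta),\qquad\langle\mathcal L_1(S)\rangle\le Cn^{d+1}\gamma(10L).\tag{S5}$$

**Lemma 2.** *The pair $(\eta/T,T^2L)$ is admissible.*

*Proof.* Iterating Eq. (S4) gives

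$$\|\psi\|_{A_{n/2}}\le e^{-n/2p}+2\Theta_\eta.\tag{S6}$$

For $n=T^2/10$ the mean is at most $e^{-T/20}+CT^{2d+2}q^3\le q^2$. ∎

Equation (S6) also settles the case $p\le2$ whenever $k^3L\le L'\le T^2L$. In the next two proofs we may therefore assume $p\ge2$.

**Lemma 3.** *If $\gamma(10L)\le q^3$, then $(\eta/T,T^{3/5}L)$ is admissible.*

*Proof.* Here $n=T^{3/5}/10$. Put $\Delta=\Theta_\eta+\mathcal L_1(S)$ and

$$J=\tfrac i2(K_\eta-K_\eta^*)=\frac{\eta H}{\eta^2+H^2},\qquad X=1-2SJ.$$

Since $0\le SJ\le\frac12$, the operator $X$ is a self-adjoint contraction. The product rule gives $\mathcal L_2(X)\le2\Delta$.

The vector $u'=\psi-(1+1/p)K_\eta^*\psi$ has norm at most one and solves $(\eta-iH)u'=0$ on $A_n$. Combining this with Eq. (S3),

$$J\psi=i\kappa\psi+e,\qquad\kappa=\frac p{p^2-1}\ge\frac1T,\qquad\|e\|\le2,\qquad\|e\|_{A_{n-1}}\le2\Theta_\eta.$$

Let $\psi_\pm=\frac12(1\pm S)\psi$ and $x_\pm=1\mp2i\kappa$. Then $(X-x_\pm)\psi_\pm=\mp(1\pm S)e$, and this vector has norm at most $4\Delta$ on $A_{n-2}$.

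Put $m=n/5$. Partition the lattice into $A_{n/2}$, the shells $A_{n/2+2j}\setminus A_{n/2+2j-2}$ for $1\le j\le m$, and the exterior. Delete from $X$ all blocks between nonadjacent parts, which changes it by at most $2m\mathcal L_2(X)$. Divide by the norm if it exceeds one. The result is a block-tridiagonal self-adjoint contraction $\hat X$ with $\|X-\hat X\|\le8m\Delta$. Hence

$$\|(\hat X-x_\pm)\psi_\pm\|_{A_{n-2}}\le3n\Delta.$$

Let $\mathcal T_m$ be the Chebyshev polynomial, and write $x_\pm=\cosh\omega$ with $\operatorname{Re}\omega\ge0$. Then

$$\cosh\operatorname{Re}\omega=\tfrac12(|x_\pm-1|+|x_\pm+1|)\ge1+1/T.$$

So $\operatorname{Re}\omega\ge T^{-1/2}$, and $|\mathcal T_m(x_\pm)|\ge\sinh(T^{1/10}/50)$.

Define the polynomial $\mathcal D$, of degree $m-1$, by

$$1=\frac{\mathcal T_m(x)}{\mathcal T_m(x_\pm)}+\mathcal D(x)(x-x_\pm).$$

On $[-1,1]$ we have $|\mathcal D|\le1/\kappa\le T$. Tridiagonality gives $1_{A_{n/2}}\mathcal D(\hat X)=1_{A_{n/2}}\mathcal D(\hat X)1_{A_{n-2}}$. Evaluate the polynomial identity at $\hat X$, apply it to $\psi_\pm$, and add:

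$$\|\psi\|_{A_{n/2}}\le\frac2{\sinh(T^{1/10}/50)}+6nT\Delta.$$

By Eq. (S5) the mean is at most $CT^{d+3}q^3\le q^2$. ∎

**Lemma 4.** *There is $\eta_*>0$, depending only on $d$, $k$ and $f$, with the following property. If $\gamma(10L)\le q^3$, $\eta\le\eta_*$ and $L^d\le\eta^{-1.9}$, then $(\eta/T,k^3L)$ is admissible.*

*Proof.* Here $n=k^3/10$. Inverting Eq. (S3) gives $\psi=u+(p-1)K_{\eta'}u$, so

$$\|\psi\|_{A_{n/2}}\le T\Theta_\eta+T\mathcal L_{4k^2}(K_{\eta'}).\tag{S7}$$

It suffices to prove $\langle\mathcal L_{4k^2}(K_{\eta'})\rangle\le3Tq^3$.

**(a) Shifting the potential.** Let $B=\Lambda_{3L'}$ and $w=\eta^{1/20}$. Let $h(v)=\min(1,\operatorname{dist}(v,\mathcal J)/w)$, where $\mathcal J$ is the set of jumps of $f$; if there are none, $h=1$. Define the diagonal operator $U$ by $U_x=h(V_x)$ on $B$ and $U_x=0$ elsewhere.

For $|s|\le w/2$, the map $\varphi_s(v)=v-sh(v)$ is an increasing bijection that fixes $\mathcal J$. Moreover $|\varphi_s'-1|\le|s|/w$, and $\varphi_s'=1$ outside a set of length $C_fw$. Since no jump is crossed,

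$$\|\sqrt{f\circ\varphi_s}-\sqrt f\|_2\le\sqrt2\,|s|\,\|(\sqrt f)'\|_2.$$

The Hellinger distance between the laws of $V_x$ and $\varphi_s(V_x)$ is therefore

$$\big\|\sqrt f-\sqrt{\varphi_s'\,f\circ\varphi_s}\big\|_2\le C_f|s|w^{-1/2}.$$

Squared Hellinger distances are subadditive over independent sites. So the laws of $H$ and $H-sU$ differ in total variation by at most $C_f|s|(|B|/w)^{1/2}$. For $|s|\le\eta/q^3$ this is $O(\eta^{1/40})$, hence at most $q^3$ if $\eta_*$ is small. For these $s$,

$$\langle\mathcal L_1(\operatorname{sgn}(H-sU))\rangle\le Cn^{d+1}q^3.\tag{S8}$$

For $\sigma,t>0$ write $\mathcal R=(t+\sigma U+iH)^{-1}$. We claim that

$$Q_\sigma:=\sigma\int_0^\infty\mathcal RU\mathcal R\,dt=\frac i2\int_{-\infty}^\infty\frac{\sigma\operatorname{sgn}(H-sU)}{(s-i\sigma)^2}\,ds,\tag{S9}$$

where the $t$ integral is a strong limit. To see this, insert

$$\operatorname{sgn}y=\frac i\pi\int_0^\infty\big[(t+iy)^{-1}-(t-iy)^{-1}\big]dt$$

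on the right, with $t$ first restricted to $[\delta,1/\delta]$. The first resolvent is bounded and analytic for $\operatorname{Im}s\ge0$, and its derivative at $s=i\sigma$ is $i\mathcal RU\mathcal R$. The second is bounded and analytic for $\operatorname{Im}s\le0$, and contributes nothing. The truncated sign functions are bounded by one, so we may let $\delta\to0$.

For $\sigma\le\eta$, the kernel in Eq. (S9) has total absolute mass $\pi/2$, of which at most $q^3$ lies in $|s|>\eta/q^3$. Equation (S8) now gives

$$\langle\mathcal L_1(Q_\sigma)\rangle\le Cn^{d+1}q^3\qquad(\sigma\le\eta).\tag{S10}$$

**(b) Sites that are not fully shifted.** Let $D=\{x\in B:U_x<1\}$. Let $\mathcal G$ be the event that every $x\in D$ has fewer than 40 sites of $D$ within distance 80. Its complement has probability at most $C_f|B|w^{40}=O(\eta^{1/10})$, which is at most $q^3$ for small $\eta_*$.

On $\mathcal G$, every vector $\phi$ and every set $A$ satisfy

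$$\|\phi\|_A\le C_0\big(\|\phi\|_{A^{80}\setminus D}+\|H\phi\|\big).\tag{S11}$$

Indeed, for $x\in D$, the formula for $(H\phi)(x+e_1)$ expresses $\phi(x)$ through $(H\phi)(x+e_1)$ and values of $\phi$ at other sites. These sites lie within distance 2 of $x$ and have a larger first coordinate. Repeat the substitution for those that belong to $D$. On $\mathcal G$ every chain ends in fewer than 40 steps, which proves Eq. (S11).

The constant $C_0$ depends only on $d$ and the bound on $|V_x|$. If $f$ has no jumps, then $D$ is empty and $C_0=1$. In parts (c) and (d) we work on $\mathcal G$.

**(c) Two bounds on $\mathcal R$.** First, suppose $\sigma\le\eta\le\sigma+t$. Put $K=K_{\sigma+t}$ and $Y=\sigma(1_B-U)/(\sigma+t)$, so that $0\le Y\le1_D$. Then $\|YK\|\le1-c_0$, with $c_0>0$ depending only on $C_0$. For $t\ge\eta$ this follows from $\|Y\|\le\frac12$. For $t<\eta$, apply Eq. (S11) to $\phi=Kg$ with $\|g\|=1$:

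$$\|\phi\|_D\le C_0\big[(1-\|\phi\|_D^2)^{1/2}+2\eta\big].$$

This bounds $\|\phi\|_D$ away from one when $4C_0\eta_*\le1$.

Now let $\phi=t\mathcal R1_{A_{j+k}^c}g$ with $\|g\|\le1$, so that $\|\phi\|\le1$. The vector $\phi-KY\phi$ has norm at most two and is annihilated by $\sigma+t+iH$ on $A_{j+k}$. For $j\le l<j+k$, with $\theta_l=\theta_{\sigma+t}(A_l,A_{l+1})$, this gives

$$\|\phi\|_{A_l}\le\|Y\phi\|_{A_{l+1}}+3\theta_l,\qquad\|Y\phi\|_{A_l}\le(1-c_0)\|Y\phi\|_{A_{l+1}}+3\theta_l.$$

Iterating, and treating $\mathcal R^*$ in the same way,

$$\mathcal L_k(t\mathcal R)\le(1-c_0)^{k-1}+3\Theta_{\sigma+t}\le q^3+3\Theta_{\sigma+t}.\tag{S12}$$

Second, let $\sigma,t>0$ be arbitrary. For $\phi=\mathcal Rg$ we have

$$\operatorname{Re}(\phi,g)=\sigma\|U^{1/2}\phi\|^2+t\|\phi\|^2.$$

This yields $\|U^{1/2}\mathcal R\|\le(\sigma t)^{-1/2}$ and $\|U^{1/2}\mathcal RU^{1/2}\|\le1/\sigma$. The equation for $\phi$ then gives $\|H\mathcal RU^{1/2}\|\le3$. By Eq. (S11), $\|1_{A_n}\mathcal RU^{1/2}\|\le4C_0/\sigma$ for $\sigma\le1$. The same bounds hold for $\mathcal R^*$, so

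$$\mathcal L_1(\sigma\mathcal RU\mathcal R)\le4C_0(\sigma t)^{-1/2}.\tag{S13}$$

**(d) Recovering the resolvent from a logarithm.** Put $\sigma_0=q^3\eta$, $t_0=q^9\eta$, and $\Phi_\sigma=\int_{t_0}^{t_0+\eta}\mathcal R\,dt$. Since $\partial_\sigma\mathcal R=-\mathcal RU\mathcal R$, the operator $\Phi=\Phi_{\sigma_0}$ satisfies

$$\Phi=\Phi_\eta+\int_{\sigma_0}^\eta\frac{d\sigma}\sigma\Big[Q_\sigma-\sigma\int_0^{t_0}\mathcal RU\mathcal R\,dt-\sigma\int_{t_0+\eta}^\infty\mathcal RU\mathcal R\,dt\Big].$$

Bound $\Phi_\eta$ by Eq. (S12) and $Q_\sigma$ by Eq. (S10). By Eq. (S13), the integral over $t<t_0$ contributes at most $8C_0q^3$ to the bracket. For the last integral use Eq. (S12) and $\mathcal L_{2k}(\mathcal RU\mathcal R)\le2t^{-2}\mathcal L_k(t\mathcal R)$. Altogether,

$$\langle1_{\mathcal G}\,\mathcal L_{2k}(\Phi)\rangle\le CC_0\,n^{d+1}q^3\ln(1/q).\tag{S14}$$

Let $Z=t_0+\sigma_0U+iH$. Then $\Phi=\ln(1+\eta Z^{-1})$ and $\|\Phi\|\le\ln(1+q^{-9})$. The function $\ln(1+\eta/z)$ maps the right half-plane into the strip $|\operatorname{Im}\zeta|<\pi/2$. Since $\operatorname{Re}Z\ge t_0$, von Neumann's inequality places the numerical range of $\Phi$ in the closure of this strip.

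For $F(\zeta)=1-p/(e^\zeta+p-1)$ we have $F(\Phi)=\eta'(\eta'+Z)^{-1}$. The resolvent identity gives

$$\|F(\Phi)-K_{\eta'}\|\le2Tq^3.\tag{S15}$$

Represent $F(\Phi)$ by the Cauchy integral over the rectangle with corners $\pm(\|\Phi\|+1)\pm3\pi i/4$. Because $p\ge2$, the function $F$ is analytic with $|F|\le4$ on and inside this rectangle. On the contour, both $O=\zeta-\Phi$ and $O^{-1}$ have norm at most $a=20\ln(1/q)$.

Put $O_1=1-OO^*/a^2$, so that $0\le O_1\le1-a^{-4}$. Then

$$O^{-1}=a^{-2}O^*\sum_{l<k}O_1^l+O^{-1}O_1^k,$$

and the product rule gives

$$\mathcal L_{4k^2}(O^{-1})\le k^2\mathcal L_{2k}(\Phi)+ae^{-k/a^4}.$$

The last term is at most $q^3$, since $a\le C\ln k$. Integrate over the contour, use Eqs. (S14) and (S15), and add the probability of $\mathcal G^c$:

$$\langle\mathcal L_{4k^2}(K_{\eta'})\rangle\le2Tq^3+CC_0k^{3d+5}(\ln k)^2q^3\le3Tq^3.\qquad∎$$

*From slow growth to localization.* We use the following results of Ref. [11] (Lemma 2.1 and Theorem 1.2 there, with Sec. 3 for magnetic fields). They hold for bounded densities of bounded support. Let $G_\Lambda$ be the resolvent of $H$ restricted to a finite set $\Lambda\ni0$, and let $\partial\Lambda$ be the set of bonds leaving $\Lambda$. Then $\langle|G_\Lambda(x,y;z)|^{2/5}\rangle\le C_f$ for all $z$. Moreover, if

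$$(1+C_f|\partial\Lambda|)^2\sum_{(y,y')\in\partial\Lambda}\langle|G_\Lambda(0,y;z)|^{1/5}\rangle\le\tfrac12,\tag{S16}$$

then Eq. (2) holds at $z$, with constants independent of $z$.

Put $\eta_j=4dT^{-j}$.

**Lemma 5.** *There is $N_0$, depending only on $d$, $k$ and $f$, such that $E=0$ is localized whenever $(\eta_N,L)$ is admissible for some $N\ge N_0$ and $L\le L_0k^{4N}$.*

*Proof.* Write $\eta=\eta_N$ and $R=10^NL\le L_0k^{5N}$. Admissibility gives $b_\eta(R)\le q^N\le\eta^2$.

Take $\Lambda=\Lambda_{2R+1}$ and $|y|=2R+1$. The vector $\eta G_\Lambda(i\eta)\delta_y$ has norm at most one and solves the damped equation on $\Lambda_{2R}$. Hence $\langle|G_\Lambda(0,y;i\eta)|\rangle\le\eta$.

For $|z|\le\eta$, use $G_\Lambda(z)-G_\Lambda(i\eta)=(z-i\eta)G_\Lambda(z)G_\Lambda(i\eta)$, the Cauchy–Schwarz inequality and the bound on $2/5$ moments. They give

$$\langle|G_\Lambda(0,y;z)|^{1/5}\rangle\le C_fR^d\eta^{1/5}.$$

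The left side of Eq. (S16) is thus at most $C_fR^{4d}\eta^{1/5}\le C_fL_0^{4d}k^{-20dN}$. For large $N$ this is below $\frac12$, uniformly in $|z|\le\eta$. ∎

*Proof of Theorem 1.* Starting from $(\eta_0,L_0)$, we construct admissible pairs $(\eta_j,L_j)$. Call step $j$ *bad* if $\gamma(10L_j)>q^3$. At a bad step use Lemma 2. At any other step use Lemma 4 if its hypotheses hold, and Lemma 3 otherwise.

Let $\epsilon=1/(125\nu)$. Suppose that at most $\epsilon N$ of the first $N$ steps are bad. Then $L_j\le L_0T^{3j/5+2\epsilon N}$ for $j\le N$. Since $d\le3$,

$$L_j^d\eta_j^{1.9}\le CL_0^3\,T^{-j/10+6\epsilon N}.$$

For large $N$, Lemma 4 therefore applies at every step with $61\epsilon N\le j<N$ that is not bad. It follows that

$$L_N\le L_0\,T^{2(62\epsilon N+1)}k^{3N}\le L_0k^{4N},$$

and $E=0$ is localized by Lemma 5.

Consequently, if $E=0$ is not localized, more than $\epsilon N$ of the first $N$ steps are bad, for every $N$ beyond a threshold depending only on $d$, $k$ and $f$. By Eq. (S2), each bad step satisfies

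$$r_j^d\sum_{|x|>r_j}\Gamma_0(x)\ge q^6/C,\qquad r_j=10L_j.$$

The $r_j$ grow at least geometrically, and $r_j\le L_0T^{2N}$ for $j<N$. For $R\ge L_0T^{2N}$ we thus have

$$\sum_{j<N:\ r_j<|x|}r_j^d\le2\min(|x|,R)^d.$$

Summing over the bad steps gives $M_0(R)\ge\epsilon q^6N/C$. Choosing $N=\lfloor\ln(R/L_0)/(2\ln T)\rfloor$ proves (ii), with $c$ determined by $d$ and $k$.

If $E$ is localized, then $\Gamma_E$ decays exponentially [7], so $M_E$ is bounded and (ii) fails. ∎

*Proof of Theorem 2.* Write $\gamma_E$ for $\gamma$ at Fermi energy $E$. With $U=1$ on the whole lattice, Eq. (S9) holds with $Q_\sigma=K_\sigma$. Together with Eqs. (S5) and (S7), it shows that the step $L\to k^3L$ is allowed at energy $E$ whenever

$$\frac1\pi\int\frac{\sigma\,\gamma_{E+s}(10L)}{s^2+\sigma^2}\,ds\le q^3\qquad\text{for all }\sigma\le\eta.$$

This argument uses neither $d\le3$ nor smoothness of $f$.

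By Eq. (S2), every energy with $\sum_x|x|^d\Gamma_E(x)<\infty$ belongs to one of the sets

$$F_m=\{E:\gamma_E(r)\le q^3/2\text{ for all }r\ge m\}.$$

Almost every point of $F_m$ is a Lebesgue density point. Since $\gamma\le1$, at such a point the displayed condition holds for all large $L$ and small $\eta$. After finitely many uses of Lemma 2, every further step multiplies $L$ by $k^3$. Thus $L_N=O(k^{3N})$, and Lemma 5 gives localization. The converse follows from Ref. [7]. ∎

## References

[1] W. Kohn, Phys. Rev. **133**, A171 (1964).

[2] R. Resta and S. Sorella, Phys. Rev. Lett. **82**, 370 (1999).

[3] I. Souza, T. Wilkens and R. M. Martin, Phys. Rev. B **62**, 1666 (2000).

[4] T. Olsen, R. Resta and I. Souza, Phys. Rev. B **95**, 045109 (2017); arXiv:1604.01006.

[5] J. Y. Yan, X. Guo, R. Bhandia, T. F. Rosenbaum, N. Drichko and N. P. Armitage, arXiv:2606.21648.

[6] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

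[7] M. Aizenman and G. M. Graf, J. Phys. A **31**, 6783 (1998).

[8] J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994).

[9] F. Germinet and A. Klein, J. Stat. Phys. **122**, 73 (2006), Theorem 3; arXiv:math-ph/0503017.

[10] F. Germinet and A. Klein, Duke Math. J. **124**, 309 (2004).

[11] M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001); arXiv:math-ph/9910022.

[12] OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026), github.com/openai/math.

[13] F. Wegner, Z. Phys. B **44**, 9 (1981).

[14] I. S. Burmistrov, K. S. Tikhonov, I. V. Gornyi and A. D. Mirlin, arXiv:1701.05876.

[15] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

[16] S. Demko, W. F. Moss and P. W. Smith, Math. Comp. **43**, 491 (1984).

[17] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

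[18] F. Gesztesy, K. A. Makarov and S. N. Naboko, Oper. Theory Adv. Appl. **108**, 59 (1999).
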